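\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lring}{\mathcal{L}_{\rm ring}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ch}{\operatorname{char}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor*}{Corollary}

\begin{document}

\title[Henselian valuation rings as difference sets]{Henselian valuation rings with finite or pseudo-finite residue fields as difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11U09; Secondary 12J10, 12L12}
\keywords{Definability, Henselian valued fields, Macintyre language}

\begin{abstract}
We show that in a Henselian valued field with finite or pseudo-finite residue field, the valuation ring consists of the differences $a-b$ where neither $a$ nor $b$ is the inverse of an element of the form $y^2+y$. The proof uses Hensel's Lemma and the pigeonhole principle, and treats residue fields of all sizes at once. Together with its cubic analogue, this gives a short proof of the uniform definability theorems of Cluckers, Derakhshan, Leenknegt and Macintyre. The formulas are explicit, with one quantifier in Macintyre's language and two in the ring language.
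\end{abstract}

\maketitle

\section{Introduction}

Cluckers, Derakhshan, Leenknegt and Macintyre \cite{CDLM} proved that a single formula defines the valuation ring of every Henselian valued field with finite or pseudo-finite residue field. Definitions of this kind arise in the work of B.~Poonen \cite{Poonen} and J.~Koenigsmann \cite{Koeni} around Hilbert's 10th problem. We give an elementary proof of the uniform definability results \cite[Theorems 1--3]{CDLM}, keeping their numbering.

We use the ring language $\Lring$, the predicates $P_n$ of Macintyre, which hold of the nonzero $n$-th powers, and the predicate $P_2^{AS}$, which holds of the elements $y^2+y$. Formulas have no parameters, and $\varphi(F)$ is the set defined by $\varphi$ in a field $F$. A valued field $K$ has valuation ring $\cO_K$, maximal ideal $\cM_K$, residue field $k$ and residue map $\res$. By Hensel's Lemma we mean the following property of Henselian fields \cite[Theorem 4.1.3]{EngPres}: if $f\in\cO_K[y]$, monic or not, then every simple root in $k$ of its reduction lifts to a root of $f$ in $\cO_K$.

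A field is pseudo-finite if it is infinite and satisfies every $\Lring$-sentence that is true in all finite fields. By Ax \cite{Ax}, these are exactly the perfect pseudo-algebraically closed fields with a unique extension of each finite degree. For the reader who takes the latter as the definition, Section \ref{sec-app} gives a direct argument, so Ax's theorem is not needed under either definition.

For $n=2,3$, let $\sigma_n(s)$ be the quantifier-free formula
$$
\neg P_n(s^n+n^2s^{n-1}).
$$

\begin{thm}\label{main}
Let $K$ be a Henselian valued field whose residue field $k$ is finite or pseudo-finite. If $\ch k=2$, assume that some element of $k$ is not a cube. Then $\cO_K$ is defined by the existential $\Lring\cup\{P_2,P_3\}$-formula
$$
\exists s\,\big[\big(\sigma_2(s)\wedge\sigma_2(x+s)\big)\vee\big(\sigma_3(s)\wedge\sigma_3(x+s)\big)\big].
$$
\end{thm}

With the predicate $P_2^{AS}$ no assumption on cubes is required. Let $\sigma^{AS}(s)$ be the formula
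$$
s=0\ \vee\ \exists u\,\big(su=1\wedge\neg P_2^{AS}(u)\big).
$$

\begin{thm}\label{main2}
Let $K$ be a Henselian valued field whose residue field is finite or pseudo-finite. Then $\cO_K$ is defined by the existential $\Lring\cup\{P_2^{AS}\}$-formula
$$
\exists s\,\big(\sigma^{AS}(s)\wedge\sigma^{AS}(x+s)\big),
$$
and also by the $\Lring$-formula
$$
\exists s\,\forall y\,\big(s(y^2+y)\neq1\ \wedge\ (x+s)(y^2+y)\neq1\big).
$$
\end{thm}

Outside characteristic $2$, the predicate $P_2$ is enough.

\begin{thm}\label{main3}
Let $K$ be as in Theorem \ref{main2}, and assume $\ch K\neq2$, as is the case when $\ch k\neq2$. Then $\cO_K$ is defined by the existential $\Lring\cup\{P_2\}$-formula
$$
\exists s\,\big(\sigma_2(s)\wedge\sigma_2(x+s)\big).
$$
\end{thm}

The proof in \cite{CDLM} handles large residue fields by compactness and a theorem of Chatzidakis, van den Dries and Macintyre on sums $a+b+cd$ \cite[Proposition 2.12]{CDM}. The remaining residue fields require a second formula, whose degree depends on the threshold so obtained. Fehm and Prestel \cite[Theorems 1.3 and 2.7]{FP} reproved and extended the case $\ch k\neq2$, using a model-theoretic preservation criterion and the comparison theory of $p$-Henselian valuations. Their proof does not exhibit a formula.

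From \cite{CDLM} we take the idea that the failure of $P_n$ or $P_2^{AS}$ forces integrality, and the plan of lifting a representation from $k$ to $K$. Our Lemma \ref{val} is a variant of their Lemma 3. The simplification comes from the choice of the set. In the case of $P_2^{AS}$ they use the $s\neq 0$ for which the predicate fails at both $s$ and $s^{-1}$. We drop the condition at $s$ and adjoin $0$. The resulting set fills more than half of every finite field, so the classical pigeonhole argument for sums of two squares applies to it.

Similar sets have been used elsewhere. For odd $q$, the set $2+\sigma_2(\F_q)$ consists of the traces of the norm-one elements of $\F_{q^2}$. Sums of two such traces occur in \cite[Lemma 2.3]{Poonen} and \cite[Proposition 6]{Koeni}, where the fields with $q\leq11$ are exceptional. Z.-W.~Sun \cite[Lemma 2.2]{Sun} treats these traces, for local fields, by a count close to our Lemma \ref{count}. Differences of inverses of polynomial values are used by Fehm \cite[Lemma 2.2]{Fehm}, who builds on \cite{AK}.

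\section{Proof of Theorems \ref{main}, \ref{main2} and \ref{main3}}\label{sec-proof}

Throughout, $n$ is $2$ or $3$. Let $f_2(y)=y+y^2$ and $f_3(y)=y+3y^2+3y^3$, so that
\begin{equation}\label{id}
1+n^2f_n(y)=(1+ny)^n.
\end{equation}
For any field $F$ put
$$
S_n(F)=\{0\}\cup\{s\in F^\times:\ s^{-1}\notin f_n(F)\}.
$$
Call $n$ \emph{admissible} for a field $k$ if either $n=2$, or else $n=3$, $\ch k=2$ and $k$ contains a non-cube.

\begin{lem}\label{count}
Let $k$ be finite or pseudo-finite, and let $n$ be admissible for $k$. Then every $x\in k$ equals $a-b$ for some $a,b\in S_n(k)$, not both zero.
\end{lem}

\begin{proof}
For each $n$, both admissibility and the conclusion are expressed by $\Lring$-sentences, so we may assume $k=\F_q$. We have
$$
|f_n(k)|\leq (q+1)/2.
$$
Indeed, $f_2$ is invariant under the involution $y\mapsto-1-y$, which has at most one fixed point. If $n=3$, then $f_3(y)=(1+y)^3-1$ in $k$, and the nonzero cubes form a proper subgroup of $k^\times$, so $f_3$ takes at most $1+(q-1)/2$ values.

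Since $0\in f_n(k)$, it follows that
$$
|S_n(k)|=1+q-|f_n(k)|>q/2.
$$
Hence $S_n(k)$ meets $x+S_n(k)$, which proves the lemma for $x\neq0$. For $x=0$ take $a=b\neq0$, as we may because $|S_n(k)|>1$.
\end{proof}

\begin{lem}\label{val}
Let $K$ be a Henselian valued field. Then $S_n(K)\subset\cO_K$. If $n$ is admissible for $k$, then also
$$
\res^{-1}\big(S_n(k)\setminus\{0\}\big)\subset S_n(K).
$$
\end{lem}

\begin{proof}
If $s\notin\cO_K$, then $s^{-1}\in\cM_K$, so $0$ is a simple root of the reduction of $f_n(y)-s^{-1}$. Hensel's Lemma gives $s^{-1}\in f_n(K)$, that is, $s\notin S_n(K)$.

Now let $n$ be admissible, so that the leading coefficient of $f_n$ is a unit. Let $s$ be a unit outside $S_n(K)$, say $s^{-1}=f_n(y)$ with $y\in K$. Then $y$ is integral over $\cO_K$, hence lies in $\cO_K$. Thus $\res(s)^{-1}=f_n(\res(y))$, and $\res(s)\notin S_n(k)$.
\end{proof}

\begin{prop}\label{diff}
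Let $K$ be a Henselian valued field with $k$ finite or pseudo-finite, and let $n$ be admissible for $k$. Then
$$
\cO_K=\{a-b:\ a,b\in S_n(K)\}.
$$
\end{prop}

\begin{proof}
The differences lie in $\cO_K$ by Lemma \ref{val}. Conversely, let $x\in\cO_K$ and write $\res(x)=a-b$ as in Lemma \ref{count}. The set of differences is stable under negation, so after replacing $x$ by $-x$ if necessary we may assume $a\neq0$. Choose $s\in\cO_K$ with residue $b$, taking $s=0$ if $b=0$. Then $x+s$ has residue $a$. By Lemma \ref{val}, both $s$ and $x+s$ lie in $S_n(K)$, and their difference is $x$.
\end{proof}

It remains to read off the formulas. Both $\sigma^{AS}(s)$ and $\forall y\,\big(s(y^2+y)\neq1\big)$ define $S_2(K)$, so Theorem \ref{main2} is the case $n=2$ of Proposition \ref{diff}.

The formula $\sigma_n(s)$ holds at $s=0$, and for $s\neq0$ it says that $1+n^2s^{-1}$ is not a nonzero $n$-th power. If $\ch K\neq n$, then by \eqref{id} this element is an $n$-th power exactly when $s^{-1}\in f_n(K)$. Therefore
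$$
\sigma_n(K)=
\begin{cases}
S_n(K)\cup\{-n^2\}&\text{if }\ch K\neq n,\\
\{0\}&\text{if }\ch K=n.
\end{cases}
$$
By Lemma \ref{val}, the formula $\exists s\,\big(\sigma_n(s)\wedge\sigma_n(x+s)\big)$ thus always defines a subset of $\cO_K$. By Proposition \ref{diff}, it defines all of $\cO_K$ if $n$ is admissible for $k$ and $\ch K\neq n$. Taking $n=2$ gives Theorem \ref{main3}. The formula of Theorem \ref{main} defines the union of the two subsets. The one for $n=2$ equals $\cO_K$ if $\ch k\neq2$, and the one for $n=3$ equals $\cO_K$ if $\ch k=2$. This proves Theorem \ref{main}.\qed

\section{Appendix: Pseudo-algebraically closed residue fields}\label{sec-app}

The hypothesis that $k$ is finite or pseudo-finite was used only through Lemma \ref{count}. Here we derive that lemma from the algebraic description of pseudo-finite fields. We use that an absolutely irreducible curve over a pseudo-algebraically closed field has infinitely many rational points \cite[Proposition 11.1.1]{FJ}. A curve similar to the one below appears in \cite[Lemma 3.1]{Fehm}.

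\begin{prop}\label{pac}
Lemma \ref{count} holds for every pseudo-algebraically closed field $k$ that has a separable quadratic extension.
\end{prop}

\begin{proof}
There is some $c\in k\setminus f_n(k)$. For $n=2$ this is because a separable quadratic extension is generated by a root of some $y^2+y-c$, and for $n=3$ it follows from admissibility. Put
$$
g(y)=c+(1+n^2c)f_n(y).
$$
If $\ch k\neq n$, then by \eqref{id} the element $1+n^2c$ is not an $n$-th power, and $1+n^2g(y)=(1+n^2c)(1+ny)^n$. If $\ch k=n$, then $n=2$, $g=c+f_2$, and $f_2$ is additive. In both cases $g$ has degree $n$, and for $y\in k$ with $1+ny\neq0$ we get $g(y)\notin f_n(k)$, so that $g(y)^{-1}\in S_n(k)\setminus\{0\}$.

For $x=0$ take $a=b=c^{-1}$. Next let $x\notin\{0,n^2\}$, and consider the plane curve
\begin{equation}\label{curve}
\big(1-xg(u)\big)\big(1+xg(w)\big)-1=0.
\end{equation}
The roots of $B(w)=1+xg(w)$ in $k^{alg}$ are simple. Indeed, $g'(w)=(1+n^2c)(1+nw)^{n-1}$, so at a multiple root we would have $1+nw=0$, hence $1+n^2g(w)=0$ and $x=n^2$. View the left side of \eqref{curve} as a polynomial in $u$ over $k^{alg}[w]$. Its constant term is prime to $B$, and its other coefficients are scalar multiples of $B$. So it is primitive, and it is irreducible by Eisenstein's criterion, applied to the reversed polynomial at a linear factor of $B$. The curve therefore has infinitely many $k$-points. Each value of $u$ or of $w$ occurs in only finitely many of them, so some point has $(1+nu)(1+nw)\neq0$. At this point \eqref{curve} reads $x=g(u)^{-1}-g(w)^{-1}$, as required.

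Finally let $x=n^2\neq0$. If $\ch k\neq2$, apply the previous case to $-x$. Otherwise $n=3$ and $x=1$. Then $a=1+c^{-1}$ and $b=c^{-1}$ will do, since $1+a^{-1}=(1+c)^{-1}$ is not a cube.
\end{proof}

\begin{cor*}
Theorems \ref{main}, \ref{main2} and \ref{main3} remain true if $k$, instead of being finite or pseudo-finite, is pseudo-algebraically closed with a separable quadratic extension, or is Hilbertian.
\end{cor*}

\begin{proof}
By Proposition \ref{pac}, we need only check Lemma \ref{count} for Hilbertian $k$. Given $x\in k$, the polynomials $tf_n(y)-1$ and $(x+t)f_n(y)-1$ are linear in $t$ with coprime coefficients, hence irreducible in $k(t)[y]$. They are separable since $f_n'\neq0$. By Hilbertianity, both stay irreducible at some $t=b\in k\setminus\{0,-x\}$. They then have no root in $k$, so $b$ and $x+b$ lie in $S_n(k)$.
\end{proof}

In particular, the formula of Theorem \ref{main3} can serve as the formula whose existence is proved in \cite[Theorem 1.3]{FP}.

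\end{document}
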